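\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\step}[1]{\par\medskip\underline{\textit{#1 Step:}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dcc}{d_{cc}}

\begin{document}

\title{Non-Differentiability Sets of Sub-Riemannian Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large, in the sense of Hausdorff dimension, the set of
non-differentiability times of a length minimizing curve in a smooth
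sub-Riemannian manifold can be. Le Donne and Lokutsievskiy recently proved
that this dimension is always less than one. We show that every value in
$(0,1)$ occurs.

The main work is done in a free nilpotent group of fixed step, where we
construct shortest paths with many small bumps of a fixed slope. Two further
coordinates allow us to nest such paths at infinitely many scales.
\end{abstract}

\section*{Introduction}

Let $Y_0,\dots,Y_k$ be smooth, pointwise independent, bracket generating
vector fields on $\R^\nu$. A solution of
\begin{equation*}
dq=Y_0(q)\,d\eta^0+\dots+Y_k(q)\,d\eta^k
\end{equation*}
driven by a Lipschitz path $\eta$ is called horizontal, and its length is the
Euclidean length of $\eta$. A \textit{geodesic} is a horizontal curve on a
compact interval which is shortest among those with the same endpoints,
parametrized by arclength. The set $\Sigma$ of times at which a geodesic is not
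differentiable has measure zero. The regularity problem for geodesics asks,
among other things, how large $\Sigma$ can be.

Geodesics have no corners \cite{HL} and have a line among their tangents at
each interior time \cite{MPV}. They were long expected to be smooth. The first
counterexample is due to Chitour, Jean, Monti, Rifford, Sacchelli, Sigalotti
and Socionovo \cite{CJ}. Interior singularities and branching were found in
\cite{RSS}, and velocities with arbitrarily small H\"older exponent in
\cite{CLN}. Wang and Zelenko gave an example with discontinuous velocity, see
\cite[Section 1]{LL}. The closest work is that of Le Donne and Lokutsievskiy
\cite{LL}. They announce a geodesic which is not differentiable at an interior
point, and they prove \cite[Corollary 1.5]{LL} that $\Sigma$ is empty if
$\Delta\le4$ and
\begin{equation}
\dim_H\Sigma\le 1-\frac{4}{\Delta-1}\qquad\text{if }\Delta\ge5.  \label{LLbound}
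\end{equation}
Here $\Delta$, the degree of abnormality of the geodesic, is an integer less
than the step of the structure along it. This leaves open whether $\Sigma$ can
have positive dimension. We know of no earlier example in which it is even
uncountable.

We prove that \textit{for every $\alpha\in(0,1)$ there is a geodesic in a
smooth sub-Riemannian manifold for which $\Sigma$ is a Cantor set of Hausdorff
dimension $\alpha$} (Theorem \ref{main}). Together with (\ref{LLbound}), this
shows that the possible values of $\dim_H\Sigma$ are exactly the numbers in
$[0,1)$.

Our curves are graphs over a coordinate $t$. As in Montgomery's abnormal
minimizer \cite{Mo,LS} and in \cite{CJ}, we use constraints of the form
$\int F^2\,dt=0$. A competitor which leaves $\{F=0\}$ must then move backwards
in $t$, and this costs length. The difficulty is that one backward loop can
pay for the removal of very many small bumps. We overcome it by a repetition
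argument: marker bumps in two new coordinates force a competitor to pay for
each copy of a given path separately. Each use of the argument multiplies the
number of bumps by a fixed power of the ratio between their spacing and their
width, so that finitely many uses give any exponent below one.

\begin{notation}
The letter $C$ and the symbols $O(\cdot)$, $\asymp$ refer to constants which may
change from line to line. They may depend on fixed integers such as $d,s,n$ and
on fixed cutoff profiles. They never depend on the paths, on their lengths, or
on the parameters $a,\delta,N,T$.
\end{notation}

\section{Preliminaries: Signatures and Observables}

We consider Lipschitz paths $\eta=(t,x):[0,L]\to\R\times\R^d$, parametrized by
arclength $\sigma$ unless they arise as projections of other paths. The unit
vector in the $t$-direction is $\ee$. The step-$s$ signature
$S_s(\eta)_{0,\sigma}$, that is, the collection of iterated integrals of order
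at most $s$, lies in the free nilpotent group $G=G^s(\R^{1+d})$. Concatenation
of paths corresponds to multiplication in $G$. A \textit{lift} of $\eta$ is a
left translate of $\sigma\mapsto S_s(\eta)_{0,\sigma}$.

We use two standard facts, see \cite[Section 2]{FV}. First, each $g\in G$ is the
signature of a shortest path. Its length is written $\|g\|$, and
$\dcc(g,h)=\|g^{-1}h\|$ is a metric inducing the usual topology. Second, all
continuous homogeneous norms on $G$ are equivalent. In particular, if
$p=2\cdot s!$ and $g^w$ is the coordinate of $g$ at the word $w$, then
\begin{equation*}
[g]:=\Big(\sum_{1\le|w|\le s}(g^w)^{p/|w|}\Big)^{1/p}\asymp\|g\|.
\end{equation*}
Note that $[g]^p$ is a polynomial.

\begin{lemma}
\label{lip}Let $g$ be a lift of a $1$-Lipschitz path $(t,x)$ and let $g_0\in G$.
Then $\sigma\mapsto[(g_0\exp(t(\sigma)\ee))^{-1}g(\sigma)]$ is $C$-Lipschitz.
\end{lemma}

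\begin{proof}
The element $h$ in brackets satisfies $dh=-\ee\otimes h\,dt+h\otimes d(t,x)$.
Hence $|\dot h^w|\le2[h]^{|w|-1}$, and so $|\frac{d}{d\sigma}[h]^p|\le C[h]^{p-1}$.
\end{proof}

\medskip
Fix the starting point of all paths. An \textit{observable} of order $s$ is a
linear function of $S_s(\eta)_{0,\sigma}$, constants included, regarded as a
function of $\sigma$. The coordinates $t,x^i$ are observables. By the shuffle
identity, products of observables are observables, and so are their primitives
with respect to $dt$. The order of the result depends on the operations used
and not on the coefficients.

A \textit{competitor of order $s$} for a path $\gamma$ is a path with the same
starting point and the same step-$s$ signature. Every observable of order $s$
has the same final value along $\gamma$ and along such a competitor.

\section{Preliminaries II: Excess, Defect and Rigid Graphs}

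The \textit{excess} and the \textit{defect} of $\eta$ are the nonnegative measures
\begin{equation*}
dE=|d\eta|-dt,\qquad dD=(|d\eta|-2\,dt)_+
\end{equation*}
on the parameter interval. Their total masses $E(\eta)$ and $D(\eta)$ do not
depend on the parametrization. For fixed endpoints, minimizing length is the
same as minimizing excess. By definition,
\begin{equation}
d\sigma\le2\,dt+dD,\qquad\text{so}\qquad
t(\sigma')-t(\sigma)\ge\tfrac12(\sigma'-\sigma-D(\eta))\quad(\sigma\le\sigma').
\label{forward}
\end{equation}
In particular $t$ never decreases by more than $D(\eta)/2$. If $\omega$ is a
vector field along $\eta$ with $|\omega|\le1$ and $|\omega-\ee|\le\frac12$, then
$1-\omega\cdot\dot\eta\ge\max(0,\frac12-\dot t)$, that is,
\begin{equation}
dE\ge(\omega-\ee)\cdot d\eta+\tfrac12\,dD.  \label{calib}
\end{equation}
The choice $\omega=\ee$ gives $D\le2E$. Finally, if $\eta'$ is obtained from
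$\eta$ by dropping some coordinates other than $t$, then
$D(\eta)-D(\eta')\le E(\eta)-E(\eta')$ and the right side is nonnegative. Hence
\begin{equation}
E(\eta)-\kappa D(\eta)\ge E(\eta')-\kappa D(\eta')\qquad(0\le\kappa\le1).
\label{proj}
\end{equation}

\begin{definition}
A graph is a path $t\mapsto(t,x(t))$ over a compact interval, where $x$ is
$\frac12$-Lipschitz. It is a block if $x$ is $C^1$ and vanishes outside the
middle third of the interval. For $0<\kappa\le\frac14$, a graph $\gamma$ is
$(s,\kappa)$-rigid if every competitor $\eta$ of order $s$ satisfies
\begin{equation}
E(\eta)\ge E(\gamma)+\kappa D(\eta).  \label{rigid}
\end{equation}
\end{definition}

Rigidity is preserved by translations and dilations. It passes to subarcs,
since a competitor for a subarc can be completed by the rest of $\gamma$. Since
$D\le2E$,
\begin{equation}
\text{a competitor which violates (\ref{rigid}) has }D(\eta)\le4E(\gamma).
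\label{apriori}
\end{equation}

\begin{lemma}
\label{stable}Let $\gamma$ be $(s,\kappa)$-rigid and let $\eta$ be any path.
Suppose that $\gamma$ has a lift from $g_1$ to $g_2$ and $\eta$ has a lift from
$h_1$ to $h_2$. Then
\begin{equation*}
E(\eta)-\kappa D(\eta)\ge E(\gamma)-2\dcc(g_1,h_1)-2\dcc(g_2,h_2).
\end{equation*}
\end{lemma}

\begin{proof}
Attach to the two ends of $\eta$ shortest paths with signatures $g_1^{-1}h_1$
and $h_2^{-1}g_2$. Up to translation, the result is a competitor for $\gamma$,
with defect at least $D(\eta)$. The excess of each attached path is at most
twice its length.
\end{proof}

\section{Estimates for Paths of Small Defect}

Throughout this section $\eta$ is a path and $\delta>0$ is any number with
$\delta\ge D(\eta)$. The first lemma is a version of the estimate behind
Montgomery's example, compare \cite{LS}.

\begin{lemma}
\label{power}Let $F\ge0$ be $\Lambda$-Lipschitz on $[0,L]$ with $F(0)=0$, and let
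$P\ge1$. Let $D_F$ be the defect of the set $\{F>0\}$. Then
\begin{equation*}
\int F^P d\sigma\le C_P\Big(\Big|\int F^Pdt\Big|+\Lambda^PD_F^{P+1}\Big),
\qquad(\sup F)^{P+1}\le C_P\,\Lambda\int F^Pd\sigma.
\end{equation*}
\end{lemma}

\begin{proof}
The second estimate follows by integrating over the interval of length
$\sup F/\Lambda$ which ends at a maximum point. With $I=\int F^Pd\sigma$, this
estimate and (\ref{forward}) give
$I\le2|\int F^Pdt|+D_F(C_P\Lambda I)^{P/(P+1)}$. Now use Young's inequality.
\end{proof}

\medskip
Iterated primitives are much better controlled. The next lemma is an inequality
of Landau--Kolmogorov type. It uses the Euler expansion along a path, as in
\cite[Section 1]{FV}, which does not require $t$ to be monotone.

\begin{lemma}
\label{prim}Let $k\ge1$, let $F_k$ be measurable with $|F_k|\le\Lambda$, and put
$F_j(\sigma)=\int_0^\sigma F_{j+1}\,dt$ for $0\le j<k$. If $\int F_0^2\,dt=0$,
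then $\sup|F_0|\le C_k\Lambda\delta^k$.
\end{lemma}

\begin{proof}
Extend $\eta$ to negative times with velocity $\ee$, and all $F_j$ by zero. Fix
$\sigma_0$ and $h\ge2\delta$, and put $t_0=t(\sigma_0)$. On
$[\sigma_0-h,\sigma_0]$, repeated integration gives
\begin{equation*}
F_0=\sum_{j<k}F_j(\sigma_0)\frac{(t-t_0)^j}{j!}+O(\Lambda h^k).
\end{equation*}
Fix $\varphi\in C_c^\infty(0,\frac14)$ with integral one and vanishing moments of
orders $1,\dots,k-1$. Integrate the expansion against the exact form
$h^{-1}\varphi((t_0-t)/h)\,dt$ over $[\sigma_0-h,\sigma_0]$. By (\ref{forward})
we have $t_0-t(\sigma_0-h)\ge h/4$, so the polynomial contributes exactly
$F_0(\sigma_0)$. Therefore
\begin{equation*}
|F_0(\sigma_0)|\le Ch^{-1/2}\Big(\int F_0^2d\sigma\Big)^{1/2}+C\Lambda h^k.
\end{equation*}
Again by (\ref{forward}), $\int F_0^2d\sigma\le\delta\sup F_0^2$. Take the
supremum over $\sigma_0$, with $h$ a large constant multiple of $\delta$.
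\end{proof}

\begin{corollary}
\label{weak}Let $\Theta$ be an observable which vanishes identically along
$\gamma$. Let $\eta$ be a competitor whose order is large enough in terms of $k$
and the order of $\Theta$. Then, along $\eta$ and for all smooth $\psi$,
\begin{equation*}
\Big|\int\psi(t)\,\Theta\,dt\Big|\le
C_k\,\delta^k\,\sup|\Theta|\int|\psi^{(k)}(t)|\,d\sigma.
\end{equation*}
\end{corollary}

\begin{proof}
Take $F_k=\Theta$. The observables $F_0,\dots,F_{k-1}$ and $\int F_0^2dt$ vanish
along $\gamma$, hence at the end of $\eta$. Integrate by parts $k$ times and apply
Lemma \ref{prim}.
\end{proof}

\section{Rigid Bumps}

Fix an integer $n\ge100$ and put
\begin{equation*}
m=4n,\qquad b(\tau)=(1-\tau^2)_+^m,\qquad\bb(\tau)=(b(\tau),\tau b(\tau))\in\R^2.
\end{equation*}
A \textit{bump} of amplitude $a$ is the graph of $a\bb^{(n)}$. Its slope is at
most $Ca$, and its excess $E_a$ is at most $Ca^2$. The next lemma says that a
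competitor of small defect has to reproduce a row of bumps very accurately.

\begin{lemma}[Bump Lemma]
\label{bump}Given $n$ and $d\ge0$, there are $a_0>0$ and an integer $s_0$ with the
following property. Let $0<a\le a_0$ and let $N$ be an integer with
$0\le N\le a^{-1/4}$. Let $\gamma$ be a graph in $\R\times\R^d\times\R^2$, over an
interval containing $[-1,8N+1]$, whose last two coordinates are
\begin{equation*}
\tilde x(t)=a\sum_{k=0}^N\bb^{(n)}(t-8k).
\end{equation*}
Let $\eta$ be a competitor of order $s_0$, let $\delta>0$ satisfy
$D(\eta)\le\delta\le a^{3/2}$, and put $\lambda=\delta^{1/n}$. Define observables
\begin{equation*}
V_n=\tilde x/a,\qquad V_j(\sigma)=\int_0^\sigma V_{j+1}\,dt\quad(0\le j<n).
\end{equation*}
Then $|V_j|\le1/a$ along $\eta$, and there are $N'\ge0$ and numbers
$c_0<\dots<c_{N'}$ such that

(i) $|V_0-\bb(t-c_i)|\le\delta^{n/3}$ at all times with $|t-c_i|\le1-\lambda$;

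(ii) $E(A)\ge E_a+\frac12D(A)-\delta^4$ for every Borel set $A\subset[0,L]$ which,
for some $i$, contains all times with $|t-c_i|\le1-5\lambda$;

(iii) if $L\le50(N+1)$, then $N'=N$ and $|c_i-8i|\le\delta^{n/3-1}$ for all $i$.
\end{lemma}

\begin{proof}
We take $a_0$ small, which makes $\delta$ and $\lambda$ small. Note that
$a^{-1}\le\delta^{-2/3}$ and $N\le\delta^{-1/6}$. Only finitely many observables
occur below, of orders depending on $n$, and $s_0$ is the largest of these
orders. Write $V_0=(u,v)$, $V_1=(u',v')$, and $\theta=v/u$ where $u\ne0$.

\step{First} \textit{A priori bounds.} For even $P$, the integral
$\int|V_j|^Pdt$ has the same value as along $\gamma$, which is at most
$C_P(N+1)$. If $V_j$ is $a^{-1}$-Lipschitz, Lemma \ref{power} and $\delta\le a$ give
\begin{equation}
\int|V_j|^Pd\sigma\le C_P(N+1),\qquad\sup|V_j|\le C_P\,a^{-2/P}.  \label{Vbound}
\end{equation}
The Lipschitz bound holds for $j=n$. If it holds for $j$, then (\ref{Vbound}) with
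$P=4$ gives $|V_j|\le1/a$, so it holds for $j-1$. Thus (\ref{Vbound}) is valid for
all $j$. Taking $P$ large, we see that any fixed polynomial in $V_0,\dots,V_n$ is
$O(a^{-1/2})$ along $\eta$.

\step{Second} \textit{Identities.} The following observables vanish along $\gamma$:
\begin{gather*}
\Theta_1=uv'-vu'-u^2,\qquad\Theta_2=(u^2-v^2)u'+2mu^2v,\\
\Theta_3=u^{2m+1}-(u^2-v^2)^m.
\end{gather*}
Hence $\int\Theta_i^2dt=0$ along $\eta$. By the rule $dV_j=V_{j+1}dt$, each
$\Theta_i$ is the $(n-1)$-fold primitive, with zero initial values, of a fixed
polynomial in $V_0,\dots,V_n$. Lemma \ref{prim} yields
\begin{equation}
|\Theta_i|\le Ca^{-1}\delta^{n-1}\le\delta^{n-2}.  \label{theta}
\end{equation}
Consequently
\begin{align}
d\theta&=\big(1+O(\delta^{n-2}u^{-2})\big)\,dt&&\text{where }u\ne0,  \label{dtheta}\\
|u-(1-\theta^2)^m|&\le\delta^{n/2}&&\text{where }|u|\ge\tfrac12\delta^{1/20}.
\label{height}
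\end{align}
For (\ref{height}) we divided $\Theta_3$ by $u^{2m}\ge\delta^{2n/5}/C$.

\step{Third} \textit{Recognizing one bump.} Call a time \textit{active} if
$|u|\ge\delta^{1/20}$. Let $\sigma_0$ be active and put $\theta_0=\theta(\sigma_0)$.
Since $m$ is even, (\ref{height}) gives $u(\sigma_0)>0$ and
$|1-\theta_0^2|\ge\frac12\delta^{1/(80n)}$. The last quantity is much larger than
$\lambda$ and $\delta$.

Suppose that $\theta_0>1$. For $\sigma\ge\sigma_0$, as long as
$u\ge\frac12\delta^{1/20}$, (\ref{forward}) and (\ref{dtheta}) give
$\theta\ge\theta_0-\delta$. Then (\ref{height}) gives $u\ge\frac34\delta^{1/20}$.
So this bound persists up to time $L$, contradicting $u(L)=0$. The case
$\theta_0<-1$ is excluded in the same way, going backwards. Hence
$|\theta_0|\le1-6\lambda$.

Put $c=t(\sigma_0)-\theta_0$ and $\tau=t-c$. Let $I$ be the largest interval of
times containing $\sigma_0$ on which $|\tau|\le1-\lambda/2$. By (\ref{forward}),
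$I$ has length at most $5$ and contains all times with $|\tau|\le1-\lambda$. On
$I$ we have $b(\tau)\ge\delta^4/C$. Consider a subinterval of $I$ containing
$\sigma_0$ on which $u\ge b(\tau)/2$. There (\ref{dtheta}) gives
$|\theta-\tau|\le C\delta^{n-10}$. Divide $\Theta_2$ by $u^2$ and replace $\theta$
by $\tau$. As $|u|,|u'|\le\delta^{-1}$, we obtain
\begin{equation*}
(1-\tau^2)u'+2m\tau u=O(\delta^{n-11}),
\end{equation*}
and so
\begin{equation*}
d\Big(\frac{u}{b(\tau)}\Big)
=\frac{(1-\tau^2)u'+2m\tau u}{(1-\tau^2)\,b(\tau)}\,dt=O(\delta^{n-16})\,dt.
\end{equation*}
At $\sigma_0$ we have $u/b(\tau)=1+O(\delta^{n/2-1})$, by (\ref{height}). The same
is then true on the subinterval. By continuity $u\ge b(\tau)/2$ on all of $I$, and
\begin{equation}
|\theta-\tau|+|V_0-\bb(\tau)|\le\delta^{n/3}\qquad\text{on }I.  \label{onI}
\end{equation}
Since $u(0)=u(L)=0$, the interval $I$ lies in $(0,L)$. So $\tau$ runs from
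$-1+\lambda/2$ to $1-\lambda/2$ on $I$, and $[c-1+\lambda,c+1-\lambda]$ is
contained in $(t(0),t(L))$.

\step{Fourth} \textit{Choice of the centres.} Put $q=40n+2$. By (\ref{Vbound})
with $P=2$,
\begin{equation}
\int_{\text{inactive times}}u^q\,d\sigma\le C(N+1)\delta^{2n}\le\delta^n.
\label{inactive}
\end{equation}
On the other hand $\int u^qdt=(N+1)\int b^q$, so active times exist. Choose them
successively, each outside the sets $\{|t-c|\le1-\lambda\}$ which the third step
attached to the earlier ones.

The resulting intervals $[c-1+\lambda,c+1-\lambda]$ are pairwise disjoint. Indeed,
suppose that the interval of a new centre $c'$ meets that of an earlier centre $c$.
Then (\ref{onI}) at a common time gives $|c-c'|\le2\delta^{n/3}$. The new active
time satisfies $|t-c'|\le1-6\lambda$, so it lies in the earlier set, contrary to
its choice. The process therefore stops, and all active times are then covered.
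Ordering the centres gives $c_0<\dots<c_{N'}$, and (i) holds.

\step{Fifth} \textit{Proof of (ii).} Let $\tau=t-c_i$, and let $\mathbf{t}(\tau)$ be
the unit tangent of a bump, with zero component in $\R^d$. Let $\zeta$ be a cutoff
with values in $[0,1]$, equal to $1$ for $|\tau|\le1-6\lambda$ and to $0$ for
$|\tau|\ge1-5\lambda$, with $|\zeta^{(j)}|\le C\lambda^{-j}$. Put
$\omega=\ee+\zeta(\mathbf{t}-\ee)$. The function $\mathbf{t}-\ee$ vanishes to order
$3n-1$ at $\tau=\pm1$, so the derivatives of $\omega$ up to order $n+1$ are
bounded by $C$.

The $dt$-part of $(\omega-\ee)\cdot d\eta$ is an exact form. For the
$\R^2$-component $\tilde\omega$, integration by parts and (i) give
\begin{align*}
\int\tilde\omega\cdot d\tilde x&=(-1)^{n+1}a\int\tilde\omega^{(n+1)}\cdot V_0\,dt\\
&=(-1)^{n+1}a\int\tilde\omega^{(n+1)}(\tau)\cdot\bb(\tau)\,dt+O(\delta^{n/3}),
\end{align*}
and the last form is exact too. So, up to $O(\delta^{n/3})$, the integral
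$\int(\omega-\ee)\cdot d\eta$ has the same value as along a bump. That value is
$\int\zeta\,dE=E_a+O(\lambda^{6n-1})$. Since $\omega=\ee$ outside $A$, (ii) follows
by integrating (\ref{calib}) over $A$.

\step{Sixth} \textit{Proof of (iii).} By (i), (\ref{inactive}) and the bound on $L$,
\begin{equation}
\int\Big|u^q-\sum_ib(t-c_i)^q\Big|\,d\sigma\le C(N+1)\delta^{n/3}.  \label{count}
\end{equation}
Let $K(\sigma)=\int_0^\sigma u^qdt$, and let $B$ be the polynomial
$B(\theta)=\int_{-1}^\theta(1-\tau^2)^{mq}d\tau$. Since $K(L)=(N+1)B(1)$,
(\ref{count}) gives $N'=N$.

On the bump of $\gamma$ centred at $8k$ we have $t=8k+\theta$ and
$K=kB(1)+B(\theta)$. Thus
\begin{equation*}
\Theta_4=u^{2mq+1}\Big(K-B(v/u)-B(1)\,\frac{t-v/u}{8}\Big)
\end{equation*}
is a polynomial in $t,K,u,v$ which vanishes along $\gamma$. It is affine in $(t,K)$,
and each of its monomials contains $u$ or $v$. We have $|t|\le C(N+1)$ and
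$|K|\le L\sup u^q$. So the first two steps show that (\ref{theta}) also holds for
$\Theta_4$.

At a time with $t=c_i$ we have $u=1+O(\delta^{n/3})$ and $\theta=O(\delta^{n/3})$,
while (\ref{count}) gives $K=iB(1)+B(0)+O((N+1)\delta^{n/3})$. Inserting these values
in $\Theta_4$ gives $c_i=8i+O(\delta^{n/3-1/6})$.
\end{proof}

\medskip
The length of the path was used only in (iii). A single bump is therefore rigid no
matter how long its straight ends are.

\begin{corollary}
\label{single}Let $n=100$. There are $\varepsilon>0$ and $s$ such that, for every
$T\ge1$, the graph of $\varepsilon\bb^{(n)}$ over $[-T,T]$ is $(s,\frac14)$-rigid.
\end{corollary}

\begin{proof}
Take $d=N=0$, $s=s_0$ and $a=\varepsilon$ small. By (\ref{apriori}) we may assume
that $D(\eta)\le4E_\varepsilon<\varepsilon^{3/2}$. Apply (ii) with $A=[0,L]$ and let
$\delta$ decrease to $D(\eta)$. This gives
$E(\eta)\ge E_\varepsilon+\frac12D(\eta)-D(\eta)^4\ge E_\varepsilon+\frac14D(\eta)$.
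\end{proof}

\section{Repetition of Rigid Blocks}

We now use a row of bumps as markers between copies of a rigid block. It is essential
that the exponent $1/4$ below does not depend on the step.

\begin{proposition}
\label{repeat}Given $d,s,\kappa$, there are integers $n,s'$ and $a_1>0$ with the
following property. Let $0<a\le a_1$ and $N=\lfloor a^{-1/4}\rfloor$. Let
$\beta=(t,x_\beta)$ be an $(s,\kappa)$-rigid block in $\R\times\R^d$ over $[0,8]$
with $E(\beta)\le a^2$, and extend $x_\beta$ by zero. Then the graph $\gamma$ over
$[-8N-3,16N+3]$ of
\begin{equation*}
x(t)=\sum_{k=0}^{N-1}x_\beta(t-8k),\qquad\tilde x(t)=a\sum_{k=0}^N\bb^{(n)}(t-8k)
\end{equation*}
is an $(s',\kappa/2)$-rigid block in $\R\times\R^{d+2}$, and $E(\gamma)\le CNa^2$.
\end{proposition}

\begin{proof}
The summands have disjoint supports in $[-1,8N+1]$. So $\gamma$ is a block for small
$a$, and
\begin{equation*}
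E(\gamma)=NE(\beta)+(N+1)E_a\le CNa^2.
\end{equation*}
We shall choose $n$ in terms of $d$ and $s$, and afterwards $s'$ large and $a_1$ small.

Let $\eta$ be a competitor of order $s'$ which violates (\ref{rigid}) with constant
$\kappa/2$. By (\ref{apriori}), $D(\eta)\le Ca^{7/4}<a^{3/2}$, and hence
$L\le50(N+1)$. Fix $\delta\in(D(\eta),a^{3/2}]$. All conclusions of Lemma \ref{bump}
hold, and we keep its notation.

Let $g(\sigma)\in G^s(\R^{1+d})$ be the signature of the projection $(t,x)$ of $\eta$
up to time $\sigma$, and let $\bar g(t)$ be the corresponding object for $\gamma$.
With $h=S_s(\beta)$ we have
\begin{equation*}
\bar g(8k+\theta)=\bar g(0)\,h^k\exp(\theta\ee)\qquad(0\le k\le N,\ |\theta|\le1).
\end{equation*}
Put $\rho(\sigma)=[\bar g(t(\sigma))^{-1}g(\sigma)]$. We look for times at which
$\rho$ is small and $t$ lies in one of the intervals
\begin{equation*}
J_k^\pm=\{t:\ 1-4\lambda\le\pm(t-8k)\le1-2\lambda\},\qquad0\le k\le N.
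\end{equation*}

\step{First} \textit{Averages of $\rho^p$ are small.} Writing $h^k=\exp(k\log h)$ for
real $k$, we see that
\begin{equation*}
Q(k,\theta,g)=\big[(\bar g(0)h^k\exp(\theta\ee))^{-1}g\big]^p
\end{equation*}
is a polynomial. Choose $R=R(d,s)$ larger than its degree in $(k,\theta)$. Then
\begin{equation*}
\Theta_5=u^R\,Q\Big(\frac{t-v/u}{8},\frac vu,g\Big)
\end{equation*}
is a polynomial in $t,u,v,g$ which is divisible by $u$. It is an observable and
vanishes along $\gamma$.

Below, $R'$ denotes exponents which depend on $d$ and $s$ but \textit{not} on $n$.
Along $\eta$ we have $|t|+\|g\|\le CN$ and $|V_0|\le1/a$. Hence
$\sup|\Theta_5|\le C\delta^{-R'}$. Also, the first derivatives of $Q$ in $(k,\theta)$
are $O(\delta^{-R'})$ for $|k|+\|g\|\le CN$ and $|\theta|\le2$.

Fix $J=J_k^\pm$. When $t\in J$, we have $b(t-8k)\ge\delta^4$, and (i) and (iii) give
$V_0=\bb(t-8k)+O(\delta^{n/3-1})$. It follows that
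\begin{equation*}
b(t-8k)^{-R}\,\Theta_5=\rho^p+O(\delta^{n/3-R'})\qquad(t\in J).
\end{equation*}
Let $\zeta\ge0$ be a cutoff supported in $J$ with $|\zeta^{(j)}|\le C\lambda^{-j}$. Apply
Corollary \ref{weak} to $\Theta_5$ and $\psi=\zeta^pb(\cdot-8k)^{-R}$, with $n$
integrations by parts. Since $\lambda^{-n}=\delta^{-1}$, we have
$|\psi^{(n)}|\le C\delta^{-4R-1}$. Therefore
\begin{equation}
\Big|\int(\zeta(t)\rho)^p\,dt\Big|\le C\delta^{n/3-R'}\le\delta^{3p+1},  \label{avg}
\end{equation}
provided that $n$ is large in terms of $d$ and $s$. This fixes $n$.

\step{Second} \textit{Choice of cutting times.} First take $\zeta=1$ on the middle half
of $J$. By Lemma \ref{lip} and the crude bound $\rho\le CN$, the function $\zeta\rho$ is
Lipschitz with constant $CN/\lambda\le C\delta^{-1/5}$. Lemma \ref{power} and (\ref{avg})
give $\zeta\rho\le C\delta^{4/5}\le\lambda$.

Now take $\zeta$ supported in the middle half of $J$ and equal to $1$ on an interval of
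length $\lambda/2$. By what we have just shown, $\zeta\rho$ is $C$-Lipschitz. Let $D_J$ be
the defect of the set $\{t\in J\}$. Then Lemma \ref{power} and (\ref{avg}) give
\begin{equation*}
\int(\zeta\rho)^pd\sigma\le C(\delta^{3p+1}+D_J^{p+1}).
\end{equation*}
The times with $\zeta=1$ have measure at least $\lambda/2$. Hence there is a time
$\sigma_k^\pm$ with $t(\sigma_k^\pm)\in J$ and
\begin{equation*}
\rho(\sigma_k^\pm)\le C\big(\delta^3+\delta^{1/(2p)}D_J\big).
\end{equation*}
The intervals $J$ are disjoint, so $\sum D_J\le\delta$. Thus
\begin{equation}
\sum_{k,\pm}\rho(\sigma_k^\pm)\le C\delta^{1+1/(2p)}.  \label{cuts}
\end{equation}

\step{Third} \textit{Summation.} By (\ref{forward}) we have
$\sigma_0^-<\sigma_0^+<\sigma_1^-<\dots<\sigma_N^+$. Moreover, $[\sigma_k^-,\sigma_k^+]$
contains all times with $|t-c_k|\le1-5\lambda$. So (ii) shows that this interval has
$E-\kappa D\ge E_a-\delta^4$.

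On $[\sigma_k^+,\sigma_{k+1}^-]$ we drop the coordinates $\tilde x$ and compare with the
copy of $\beta$, restricted to $[t(\sigma_k^+),t(\sigma_{k+1}^-)]$. This subarc is rigid and
has excess $E(\beta)$. By (\ref{proj}) and Lemma \ref{stable}, the interval has
\begin{equation*}
E-\kappa D\ge E(\beta)-C\rho(\sigma_k^+)-C\rho(\sigma_{k+1}^-).
\end{equation*}
On the first and last pieces, $E-\kappa D\ge0$. Adding up and using (\ref{cuts}),
\begin{equation*}
E(\eta)-\kappa D(\eta)\ge E(\gamma)-C\delta^{1+1/(2p)}.
\end{equation*}
Let $\delta$ decrease to $D(\eta)$. For small $a_1$ we obtain (\ref{rigid}) with constant
$\kappa/2$, a contradiction.
\end{proof}

\begin{corollary}
\label{trains}For each $\alpha\in(0,1)$ there are $d,s,\kappa$ and $\varepsilon_0>0$ with the
following property. For every large $T$ there are an $(s,\kappa)$-rigid block
$\beta_T=(t,x_T)$ in $\R\times\R^d$ over $[0,1]$, and $M_T$ closed intervals of length $r_T$
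in $[\frac13,\frac23]$, called slots, such that

(i) $E(\beta_T)\to0$ and $r_T\to0$ as $T\to\infty$;

(ii) $r_T^{-\alpha}\le M_T\le2r_T^{-\alpha}$, and any two slots are at distance at least
$1/(CM_T)$;

(iii) $x_T=0$ on each slot, and within distance $3r_T$ of any point of a slot there is a
point where $|x_T|\ge\varepsilon_0r_T$.
\end{corollary}

\begin{proof}
Choose an integer $\ell\ge1$ with $\ell/(\ell+8)>\alpha$. Start from the block of Corollary
\ref{single}. Rescaled to $[0,8]$, it has excess at most $C/T$. Apply Proposition \ref{repeat}
with $a=(C/T)^{1/2}$, so that $N\asymp T^{1/8}$. The new block, rescaled to $[0,8]$, again has
excess at most $C/T$, with a new constant. Do this $\ell$ times and rescale the result to
$[0,1]$. The final $d,s,\kappa$ depend only on $\ell$.

The resulting block $\beta_T$ contains $M'\asymp T^{\ell/8}$ non-overlapping copies of the
initial block, each scaled by the factor $r_T\asymp T^{-1-\ell/8}$. Each copy lies over an
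interval of length $2Tr_T\asymp1/M'$. By the choice of $\ell$ we have $M'r_T^\alpha\to\infty$.
Select $M_T=\lceil r_T^{-\alpha}\rceil$ copies by taking every $\lfloor M'/M_T\rfloor$-th one.
In each selected copy, let the slot be the image of $[1,2]\subset[-T,T]$.

At every stage the markers avoid the middle thirds of the repeated blocks, and all copies lie
in the middle third of the new block. Hence every component of $x_T$ vanishes on the slots. The
initial bump next to a slot gives (iii), with
$\varepsilon_0=\varepsilon\max|\bb^{(100)}|$. Properties (i) and (ii) hold by construction.
\end{proof}

\section{Geodesics with Large Non-Differentiability Sets}

\begin{theorem}
\label{main}For every $\alpha\in(0,1)$ there are a smooth bracket generating sub-Riemannian
structure of constant rank on some $\R^\nu$, and a geodesic of this structure, whose set of
non-differentiability times is a Cantor set of Hausdorff dimension $\alpha$. This set lies in
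the interior of the parameter interval, and outside it the geodesic is $C^1$.
\end{theorem}

\begin{proof}
Take $d,s,\kappa$ from Corollary \ref{trains}, and let $G=G^s(\R^{1+d})$ and $p=2\cdot s!$.

\step{First} \textit{The curve.} Let $T_0,T_1,\dots\to\infty$ be numbers to be chosen in the
third step. The only \textit{window} of level $0$ is $[0,1]$. Over each window of level $j$ we
place a rescaled copy of $\beta_{T_j}$. The slots of these copies are the windows of level $j+1$.
Windows of level $j$ have length $w_j=r_{T_0}\cdots r_{T_{j-1}}$.

Let $\gamma=(t,x(t))$ be the graph of the sum of all these blocks, and let $\gamma_j$ be the graph
of the sum over levels at most $j$. Since a block vanishes on its slots, these are graphs in our
sense. Let $\bar g(t)$ and $\bar g_j(t)$ be their lifts to $G$ starting at the identity.

Each window has two \textit{checkpoints}, the images of $[0.1,0.3]$ and $[0.7,0.9]$ under the
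affine map of $[0,1]$ onto it. All checkpoints are pairwise disjoint, and $x=0$ on each of them.
So on a checkpoint $J$ we have $\bar g(t)=g_J\exp(t\ee)$, with $\|g_J\|\le C$.

\step{Second} \textit{The manifold.} For a checkpoint $J$ of level $j$, let $\varphi_J\ge0$ be
$e^{-1/w_j}$ times a rescaled copy of a fixed smooth cutoff, supported in $J$ and equal to $1$ on
the middle half of $J$. Regard $t$ as a coordinate on $G$, and put
\begin{equation*}
\rho_J(g)=[(g_J\exp(t\ee))^{-1}g],\qquad\Psi(g)=\sum_J\big(\varphi_J(t)\rho_J(g)\big)^p.
\end{equation*}
The functions $\rho_J^p$ are polynomials of bounded degree with bounded coefficients. The
functions $\varphi_J^p$ have disjoint supports and tend to zero in every $C^k$-norm as the level
grows. Hence $\Psi$ is smooth.

Let $X_0,\dots,X_d$ be the left-invariant fields on $G$ belonging to $t,x^1,\dots,x^d$. On
$G\times\R_y\times\R_z\cong\R^\nu$, declare the following fields orthonormal:
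\begin{equation*}
Y_0=X_0+(\Psi(g)+y^p)\,\partial_z,\qquad Y_i=X_i\ \ (1\le i\le d),\qquad Y_{d+1}=\partial_y.
\end{equation*}
They are pointwise independent. They are bracket generating because the $X_i$ generate the Lie
algebra of $G$ and $\mathrm{ad}_{\partial_y}^pY_0=p!\,\partial_z$. Since $\Psi(\bar g(t))=0$, the
curve $\Gamma(t)=(\bar g(t),0,0)$ is horizontal. Its length is $1+E(\gamma)\le2$.

Consider any horizontal curve with the same endpoints and with length at most $2$. Let
$\eta=(t,x,y)$ be its driving path, let $g(\sigma)$ be its $G$-component, and write $D=D(\eta)$.
By Lemma \ref{lip}, the functions $\varphi_J(t)\rho_J(g)$ are $C$-Lipschitz in $\sigma$, uniformly
in $J$. As their supports are disjoint, $F=(\Psi(g)+y^p)^{1/p}$ is $C$-Lipschitz as well. The
endpoint condition for $z$ says that $\int F^pdt=0$. So Lemma \ref{power} gives
$\int F^pd\sigma\le CD^{p+1}$.

Let $n_j$ be the number of checkpoints of level at most $j$. For each such checkpoint $J$, the
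times at which $t$ lies in its middle half have measure at least $w_j/10$. Among these times we can
therefore choose $\sigma_J$ so that
\begin{equation}
4\sum_J\dcc\big(\bar g(t(\sigma_J)),g(\sigma_J)\big)\le A_jD^{1+1/p},
\qquad A_j:=C_*\,n_j\,e^{1/w_j}/w_j.  \label{pin}
\end{equation}
The constant $C_*$ depends neither on the competing curve nor on the sequence $(T_i)$.

\step{Third} \textit{Choice of the scales.} Put
\begin{equation*}
\delta_j=\min\big\{w_j/100,\ (\kappa/(4A_j))^p\big\}.
\end{equation*}
These numbers decrease to zero, and $\delta_{j+1}$ depends only on $T_0,\dots,T_j$. We require that
$E(\gamma)<\delta_0/2$ and that, for all $j\ge0$,
\begin{equation}
|E(\gamma)-E(\gamma_j)|+4(n_j+1)\sup_t\dcc(\bar g_j(t),\bar g(t))\le\frac\kappa4\,\delta_{j+1}.
\label{scales}
\end{equation}
Length and signature are uniformly continuous in total variation on paths of length at most $2$.
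So, once $T_0,\dots,T_j$ are fixed, there is $\epsilon_j>0$ such that (\ref{scales}) holds whenever
$\gamma-\gamma_j$ has total variation at most $\epsilon_j$. Put $\epsilon_{-1}=\delta_0/4$.

The blocks of level $i$ have combined total variation at most
$\int_0^1|x_{T_i}'|\,dt\le CE(\beta_{T_i})^{1/2}$. By Corollary \ref{trains}(i) we can choose
$T_0,T_1,\dots$ successively so that this is at most $2^{-i-1}\min_{j<i}\epsilon_j$. All
requirements then hold.

\step{Fourth} \textit{Minimality.} We must show that $E(\eta)\ge E(\gamma)$. If $D>\delta_0$, then
$E(\eta)\ge D/2>E(\gamma)$.

Otherwise take any $j$ with $D\le\delta_j$, and cut $\eta$ at the times $\sigma_J$ of (\ref{pin}).
The middle halves of the checkpoints concerned are at least $w_j/10$ apart. By (\ref{forward}), the
cutting times therefore occur in the same order as the checkpoints.

Cut $\gamma_j$ at the values $t(\sigma_J)$. A block is supported between the two checkpoints of its
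window. Hence each piece of $\gamma_j$ is a subarc of one rescaled block $\beta_{T_i}$, $i\le j$, and
is $(s,\kappa)$-rigid. Drop the coordinate $y$ by (\ref{proj}), and apply Lemma \ref{stable} to each
piece, with the lifts $\bar g_j$ and $g$. Summing, and using (\ref{pin}) and (\ref{scales}), we get
\begin{equation*}
E(\eta)-\kappa D\ge E(\gamma)-\frac\kappa4D-\frac\kappa4\delta_{j+1}.
\end{equation*}
If $D>0$, choose $j$ with $\delta_{j+1}<D\le\delta_j$ to obtain $E(\eta)\ge E(\gamma)+\kappa D/2$. If
$D=0$, let $j\to\infty$. Thus $\Gamma$ is length minimizing.

\step{Fifth} \textit{Non-differentiability.} Let $Z\subset(0,1)$ be the Cantor set of points which
lie in a window of every level. Outside $Z$, the function $x$ is locally a finite sum of $C^1$
functions. So $\Gamma$ is $C^1$ there, also in the arclength parameter.

Let $t_*\in Z$, so that $x(t_*)=0$. The endpoints of the windows containing $t_*$ converge to $t_*$,
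and $x$ vanishes at them. On the other hand, Corollary \ref{trains}(iii) provides points $t_j$ with
$|t_j-t_*|\le3w_{j+1}$ and $|x(t_j)|\ge\varepsilon_0w_{j+1}$. Here only the block of level $j$
contributes to $x(t_j)$. Hence $x(t)/(t-t_*)$ has no limit as $t\to t_*$.

Arclength is a bi-Lipschitz function of $t$. If the arclength parametrization were differentiable at
the time corresponding to $t_*$, its $t$-component would have a positive derivative, and the above limit
would exist. So $\Sigma$ is a bi-Lipschitz image of $Z$.

\step{Sixth} \textit{The dimension.} By Corollary \ref{trains}(ii), the number $W_j$ of windows of level
$j$ satisfies $w_j^{-\alpha}\le W_j\le2^jw_j^{-\alpha}$. Since $r_{T_j}\to0$, we have $2^j=w_j^{-o(1)}$.
Thus $\dim_HZ\le\alpha$.

Let $\mu$ be the probability measure on $Z$ which gives mass $1/W_j$ to each window of level $j$. An
interval $I$ with $w_{j+1}\le|I|<w_j$ meets at most two windows of level $j$. In each of them it meets at
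most $2+CM_{T_j}|I|/w_j$ windows of level $j+1$. Therefore
\begin{equation*}
\mu(I)\le C\big(w_{j+1}^\alpha+w_j^{\alpha-1}|I|\big)\le C|I|^\alpha.
\end{equation*}
The mass distribution principle \cite[Chapter 4]{Fa} gives $\dim_HZ\ge\alpha$.
\end{proof}

\begin{corollary}
The Hausdorff dimensions of the non-differentiability sets of geodesics in smooth sub-Riemannian manifolds
are exactly the numbers in $[0,1)$.
\end{corollary}

\begin{proof}
Smooth geodesics give the value $0$, and Theorem \ref{main} gives the values in $(0,1)$. The value $1$ is
excluded by the bound (\ref{LLbound}) of Le Donne and Lokutsievskiy.
\end{proof}

\begin{remark}
In particular, the right side of (\ref{LLbound}) cannot be replaced by a constant less than one. The step in
our examples grows very quickly as $\alpha\to1$, and we do not determine the best bound for a given degree of
abnormality.
\end{remark}

\begin{remark}
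The blocks of Corollary \ref{trains} are geodesics in one fixed Carnot group. The nesting uses the cutoffs
$\varphi_J$, so the structure of Theorem \ref{main} is smooth but not analytic. Our proof does not decide
whether $\Sigma$ can have positive dimension in a Carnot group.
\end{remark}

\end{document}
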